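\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\olM}{\overline{M}}
\newcommand{\olp}{{\overline{p}}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\dvol}{\operatorname{dvol}}

\begin{document}

\title[Hodge Theory for Arbitrary Link Bundles]{Hodge Theory for Intersection Space Cohomology with Arbitrary Link Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intersection space cohomology is a Poincar\'e duality theory for stratified pseudomanifolds which differs from intersection cohomology. Banagl and Hunsicker represented it by extended weighted $L^2$ harmonic forms when there are two strata and the link bundle is a product. We remove the hypothesis on the link bundle. In dimension at least three, one complete metric on the regular part gives a Hodge theorem for all perversities for which the theory exists, with the same weights as in the product case. The harmonic forms are square integrable, so the intersection pairing is given by integration. We determine exactly which choices of truncation allow this, show that fibred scattering metrics do not suffice, and prove a version for arbitrary stratification depth.
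\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Poincar\'e duality on a singular space can be recovered analytically, by Cheeger's $L^2$ cohomology \cite{Ch}, or topologically, by the intersection homology of Goresky and MacPherson \cite{GM}. Hodge theorems connect the two. They are known for conical metrics and for several classes of complete metrics on the regular part \cite{HHM}, \cite{Hu}.

Banagl's intersection spaces \cite{B1} lead to a different theory $HI^*_\olp(X)$, which also depends on a perversity $\olp$. They were first built for isolated singularities and product link bundles. Banagl and Chriestenson \cite{BC} treated twisted link bundles that admit a fibrewise truncation, and found local obstructions to duality. Agust\'in and Fern\'andez de Bobadilla \cite{AB} introduced \emph{intersection space complexes} of sheaves. These make sense in any depth and include the spatial constructions. They need not exist, and they need not be unique. Self-dual ones are constructed in \cite{AEB}, and a chain level variant is given in \cite{Ge}. Throughout, $HI^*_\olp(X)$ is the real hypercohomology of a chosen intersection space complex. If the complex comes from an intersection space, this is the reduced cohomology of that space.

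A de Rham description for flat isometric link bundles is given in \cite{B2}. Suppose that the singular set $\Sigma$ is smooth and that its link bundle is a product $L\times\Sigma$, with $\dim L=l$. Give $M=X-\Sigma$ a metric which near infinity is the fibred scattering metric
\[
g_{fs}=\frac{dx^2}{x^4}+g_\Sigma+\frac{g_L}{x^2}.
\]
Banagl and Hunsicker \cite[Theorem 1.1]{BH}, using \cite{Hu}, proved that
\begin{equation}\label{eq.bh}
HI^*_\olp(X)\cong\calH^*_{ext}(M,g_{fs},c),\qquad c=\frac{l-1}{2}-\olp(l+1).
\end{equation}
The right hand side consists of the weighted harmonic forms that lie in $x^{c-\epsilon}L^2$ for every $\epsilon>0$. They point out that integration does not define a pairing on these forms.

In the present paper the link bundle $Y\to\Sigma$ is arbitrary. An intersection space complex determines a graded subspace $W_k\subset H^*(Y)$, where $k=l-\olp(l+1)$; see Section \ref{sec.intsp}. For a product bundle, $W_k=H^{\geq k}(L)\otimes H^*(\Sigma)$. By a \emph{family} we mean a choice of one complex for each $k$ in a set that is invariant under passage to the complementary perversity, $k\mapsto l+1-k$. We call the family \emph{compatible} if
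\[
W_{k'}\subset W_k\ \text{ for }k<k',\qquad W_{l+1-k}=W_k^\perp ,
\]
where $\perp$ refers to the Poincar\'e pairing of $Y$. The second condition corresponds to the vanishing of the duality obstructions of \cite{BC}. All isomorphisms between $HI^*$ and spaces of harmonic forms below are required to commute with the natural maps to $H^*(M)$. Our Hodge theorem is the following.

\begin{thm}\label{thm.hodge}
Let $X$ be a compact oriented Thom--Mather pseudomanifold of dimension $n\geq3$ with smooth singular stratum $\Sigma$. Let the link bundle $Y\to\Sigma$ be arbitrary, with connected fibre of dimension $l$.
\begin{enumerate}
\item[(a)] For every compatible family there is a complete metric $g$ on $M=X-\Sigma$ such that, for all perversities $\olp$ of the family,
\[
HI^*_\olp(X)\cong\calH^*_{ext}(M,g,c)=\calH^*_{L^2}(M,g,c),\qquad c=\frac{l-1}{2}-\olp(l+1).
\]
The intersection pairing of complementary perversities (Lemma \ref{lem.pair}) is given by the absolutely convergent integral $\int_M\omega\wedge\omega'$ of harmonic forms. Only the restriction of $g$ to the end matters, and it depends only on $Y$ and the $W_k$.
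\item[(b)] There is a compatible family which contains every perversity for which $X$ has an intersection space complex.
\item[(c)] Compatibility is necessary. Transfer a family to both singular strata of the fibrewise suspension of $Y$. If a complete metric on the regular part $\R\times Y$ gives $HI^*_\olp\cong\calH^*_{L^2}$, with the weights of (a), for all perversities of the family, then the family is compatible.
\end{enumerate}
\end{thm}

By (a) and (b), the existence of the cohomology theory is the only condition on the link bundle. The theorem fails for $n=2$. The metric cannot in general be a fibred scattering metric: for the link bundle $\mathbb{CP}^3\to S^4$ no such metric satisfies (\ref{eq.bh}) for both standard perversities. These examples are in Section \ref{ssec.ex}.

The proof has two parts. First we isolate two estimates on a metric, an upper bound for the norms of boundary classes and a bound for the linking pairing on the slices of the end. Metrics that satisfy them are called \emph{adapted} (Definition \ref{def.adapted}). The next theorem contains (\ref{eq.bh}). Its proof uses neither the conifold transition nor a pseudodifferential calculus.

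\begin{thm}\label{thm.adapted}
Let $X$ be a compact oriented Thom--Mather pseudomanifold with smooth singular stratum and arbitrary link bundle. Choose an intersection space complex of perversity $\olp$, and let $k$ and $c$ be as above. If $(g,x^{-2c})$ is adapted to $W_k$, then
\[
HI^*_\olp(X)\cong\calH^*_{ext}(M,g,c).
\]
For a product link bundle, this applies to every metric quasi-isometric to $g_{fs}$.
\end{thm}

Second, we construct adapted metrics by alternating two kinds of blocks along the end. Long blocks make the metric complete and give the cohomology classes of $Y$ the required sizes. Short blocks, made of many thin layers, eliminate all unwanted harmonic forms and cost the cohomology classes almost nothing.

The same construction works in any depth, if the weight may be a function other than a power of $x$. Here too a complex determines a subspace $W$ of the cohomology of the cross-section $Y$ of the end.

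\begin{thm}\label{thm.depth}
Let $X$ be a compact oriented normal Thom--Mather pseudomanifold of dimension $n\geq4$ and of any depth. Choose any intersection space complex for a Goresky--MacPherson perversity $\olp$. Then there are a complete metric $g$ and a smooth positive weight $w$ on the regular part $M$ with
\[
HI^*_\olp(X)\cong\calH^*_{L^2}(M,g,w).
\]
One can take $w=1$ provided that $W=W^\perp$, that $\dim HI^j_\olp=\dim HI^{n-j}_\olp$ for all $j$, and that $\dim HI_\olp^{n/2}$ is even if $n\equiv2\pmod 4$. The first two conditions hold for every Verdier self-dual complex.
\end{thm}

Self-dual complexes exist, for example, on toric varieties \cite{AEB}. We make no claim about the curvature of our metrics or about their unreduced $L^2$ cohomology. Their construction uses that $W$ is defined over $\Q$, as it is in \cite{B1}, \cite{BC} and \cite{AB}. The isomorphisms depend on choices.

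Several tools come from other contexts. The iteration in Section \ref{sec.adapted} is a hole-filling argument \cite{Wi}, and the use of cut-offs in reduced $L^2$ cohomology is as in \cite{Ca}. Deforming a metric near framed cycles is familiar from systolic geometry \cite{BK}. Thin layers are the laminates of homogenization theory \cite{Ta}. Self-dual splittings in a derived category occur in \cite{De}, and approximations with vanishing duality obstruction occur in \cite{Ge}.

\medskip
\textbf{General Notation.}
Cohomology has real coefficients unless stated otherwise. We put $m=n-1$. Forms are smooth unless they are said to be $L^2$, and spaces of harmonic forms are taken degree by degree. Forms on $Y$ are pulled back to the end without change of notation.

\section{The Blowup and Riemannian Metrics}\label{sec.metrics}

Let $X$ be a compact oriented Thom--Mather pseudomanifold with nonempty singular set $\Sigma$. Then $M=X-\Sigma$ is the interior of a compact manifold $\olM$ with boundary $Y$. If $\Sigma$ is a smooth stratum, $\olM$ is the blowup and $\pi:Y\to\Sigma$ is the link bundle. In general one rounds the corners of the resolution in \cite{ALMP}. Fix a collar with boundary defining function $x$ and put $t=-\log x$, so that the end is $\{t\geq0\}=[0,\infty)\times Y$. We write
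\[
M_s=\{t\leq s\},\qquad B_\nu=[\nu,\nu+1]\times Y\quad(\nu=0,1,2,\dots),
\]
and $\omega_s$ for the pullback of a form $\omega$ to the slice $\{s\}\times Y$.

For a metric $g$ and a smooth weight $w>0$, let $L^2_w$ be the space of forms with finite norm $\|\omega\|_w^2=\int w|\omega|^2\dvol_g$. A form is \emph{harmonic} if $d\omega=0$ and $d(w*\omega)=0$. Let $\calH^j_{L^2}(M,g,w)$ be the space of harmonic $j$-forms in $L^2_w$. Let $\calH^j_{ext}(M,g,w)$ be the space of harmonic $j$-forms with $x^\epsilon\omega\in L^2_w$ for all $\epsilon>0$. For $w=x^{-2c}$ we write $c$ in place of $w$; these are the spaces of \cite{BH}. The map $\omega\mapsto w*\omega$ is an isometry $L^2_w\to L^2_{1/w}$, and it preserves harmonicity.

Let $\eta\in L^2_w$ be closed. Subtracting its orthogonal projection to the closure of $d\Omega_c^*(M)$ leaves a harmonic form $P\eta$. We have
\begin{equation}\label{eq.P}
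\int_MP\eta\wedge\eta'=\int_M\eta\wedge\eta'\quad\text{for all closed }\eta'\in L^2_{1/w}.
\end{equation}
Taking $\eta'$ with compact support shows that $[P\eta]=[\eta]$ in $H^*(M)$.

\begin{defn}
The \emph{linking pairing} of exact forms $\alpha=d\zeta$ and $\alpha'$ on $Y$, of degrees $j$ and $n-j$, is $\lk(\alpha,\alpha')=\int_Y\zeta\wedge\alpha'$.
\end{defn}

This does not depend on $\zeta$, and it is symmetric up to sign. If $\omega$ is exact on $M_s$, $\omega'$ is closed and $\omega'_s$ is exact, then Stokes' theorem gives
\begin{equation}\label{eq.stokes}
\int_{M_s}\omega\wedge\omega'=\lk(\omega_s,\omega'_s).
\end{equation}

\begin{defn}\label{def.adapted}
Let $W\subset H^*(Y)$ be a graded subspace. The pair $(g,w)$ is \emph{adapted} to $W$ if the following two conditions hold.
\begin{enumerate}
\item[(A1)] Every class in $W$ has a representative $a$ on $Y$ such that, on the end, $x^\epsilon a\in L^2_w$ for all $\epsilon>0$ and $x^{-\epsilon}dt\wedge a\in L^2_w$ for some $\epsilon>0$. The same holds for $W^\perp$ with the weight $1/w$.
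\item[(A2)] There is a constant $C$ such that, for all $\nu$ and all exact forms $\omega,\omega'$ on $B_\nu$ of complementary degrees,
\[
\min_{\nu\leq s\leq\nu+1}|\lk(\omega_s,\omega'_s)|\leq C\,\|\omega\|_{B_\nu,w}\,\|\omega'\|_{B_\nu,1/w}.
\]
\end{enumerate}
\end{defn}

These conditions depend only on the quasi-isometry class of $g$. They are symmetric under $(w,W)\leftrightarrow(1/w,W^\perp)$.

\begin{example}\label{ex.fs}
Let $Y=L\times\Sigma$ and $r=1/x$. Then $g_{fs}=dr^2+g_r$, where $g_r=g_\Sigma+r^2g_L$. Put $c=k-\frac{l+1}{2}$ and $W_k=H^{\geq k}(L)\otimes H^*(\Sigma)$. Let $a$ be the product of an $i$-form on $L$ and a form on $\Sigma$. Then $r^{2c}\|a\|^2_{g_r}$ is a multiple of $r^{-1-2(i-k)}$. Since $|dt|=1/r$ and $W_k^\perp=W_{l+1-k}$, condition (A1) holds.

The Laplacian of $g_r$ is $\Delta_\Sigma+r^{-2}\Delta_L$. For $r\geq1$ its nonzero eigenvalues are therefore at least $C^{-2}r^{-2}$, for some $C$. Hence $|\lk(\alpha,\alpha')|\leq Cr\|\alpha\|_{g_r}\|\alpha'\|_{g_r}$. Integrating against $dt=dr/r$ and applying the Cauchy--Schwarz inequality gives (A2). Thus $(g_{fs},x^{-2c})$ is adapted to $W_k$.
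\end{example}

\section{Intersection Spaces}\label{sec.intsp}

\subsection{The Boundary Subspace}

An intersection space complex \cite{AB} is a constructible complex $\calI$ of $\Q$-sheaves on $X$ which is the constant sheaf $\Q$ on $M$. At a singular point whose link has dimension $l$, its stalk cohomology is the part of degree $\geq l-\olp(l+1)$ of the hypercohomology of the link. Its shifted Verdier dual is an intersection space complex for the complementary perversity \cite{AB}.

Put $HI^*_\olp(X)=\HH^*(X;\calI)\otimes\R$ and $A^*=\HH^*(\Sigma;\calI)\otimes\R$. The sets $\Sigma\cup\{t>s\}$ form a neighbourhood basis of $\Sigma$. So there is a natural map $\rho:A^*\to H^*(Y)$, and $H^*=HI^*_\olp(X)$ lies in a Mayer--Vietoris sequence
\begin{equation}\label{eq.mv}
\cdots\to H^j\to H^j(M)\oplus A^j\to H^j(Y)\to H^{j+1}\to\cdots .
\end{equation}
We let $W$ be the image of $\rho$. It is defined over $\Q$. If the links are connected, the components of $Y$ correspond to those of $\Sigma$, and $W$ is a direct sum over these components.

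Suppose that $\Sigma$ is a smooth stratum, and put $\calR=R\pi_*\Q$. By \cite{AB}, a complex $\calI$ is given by a retraction of $\tau_{<k}\calR\to\calR$. Equivalently, it is given by a \emph{splitting of level $k$}: an idempotent endomorphism $\Pi_k$ of $\calR$ that acts on $R^i\pi_*\Q$ as $0$ for $i<k$ and as $1$ for $i\geq k$. The restriction of $\calI$ to $\Sigma$ is the image of $\Pi_k$. Hence $\rho$ is injective and $W=W_k=\Pi_kH^*(Y)$. We allow extended perversities, taking $\Pi_k=1$ for $k\leq0$ and $\Pi_k=0$ for $k>l$.

A fibrewise truncation $f:\operatorname{ft}_{<k}Y\to Y$ as in \cite{BC} gives a splitting with $W_k=\ker f^*$, and the reduced cohomology of the intersection space satisfies (\ref{eq.mv}). For product bundles, so does the de Rham theory used in \cite{BH}; see Section 6.2 of that paper.

Let $J$ be the image of $H^*(M)\to H^*(Y)$. Lefschetz duality gives $J^\perp=J$. Put $H^j_W=\{u\in H^j(M): u|_Y\in W\}$.

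\begin{lemma}\label{lem.dim}
Suppose that $H^*$ satisfies (\ref{eq.mv}) for a finite dimensional $A^*$ and a map $\rho$ with image $W$. Then the image of $H^j$ in $H^j(M)$ is $H^j_W$, and
\[
\dim H^j=\dim H^j_W+\dim(\ker\rho)^j+\dim(J\cap W^\perp)^{n-j}.
\]
\end{lemma}
\begin{proof}
The kernel of $H^j(M)\oplus A^j\to H^j(Y)$ is an extension of $H^j_W$ by $(\ker\rho)^j$. The cokernel in degree $j-1$ is $H^{j-1}(Y)/(J+W)^{j-1}$, which is dual to $(J\cap W^\perp)^{n-j}$.
\end{proof}

Two finite dimensional spaces mapping to $H^j(M)$ are isomorphic over $H^j(M)$ as soon as they have the same dimension and the same image. We use this without further comment.

\subsection{A de Rham Complex for $HI$}

A \emph{boundary datum} for $W$ is a pair $V,V'$ of finite dimensional graded spaces of closed forms on $Y$ with two properties. Their images in cohomology are $W$ and $W^\perp$. Their subspaces $E,E'$ of exact forms are perfectly paired by $\lk$. Outside Section \ref{sec.depth}, only the case $E=E'=0$ is applied.

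Let $\Omega^*(M;V)$ be the complex of forms on $M$ that equal an element of $V$ for large $t$. Its cohomology $H^*(M;V)$ satisfies (\ref{eq.mv}) with $A=V$. To see this, compare the long exact sequence of $0\to\Omega^*_c(M)\to\Omega^*(M;V)\to V\to0$ with that of $(\olM,Y)$. Hence $H^*(M;V)\cong HI^*_\olp(X)$ whenever $E\cong\ker\rho$ as graded spaces.

For $e=d\zeta$ in $E$ or $E'$, put $\hat e=d(\chi\zeta)$, where $\chi(t)$ is $0$ for $t\leq0$ and $1$ for $t\geq1$.

\begin{lemma}\label{lem.pair}
Integration of the wedge product is a perfect pairing between $H^j(M;V)$ and $H^{n-j}(M;V')$.
\end{lemma}
\begin{proof}
The integrand has compact support. The boundary terms in Stokes' theorem vanish, since $W$ and $W^\perp$ are orthogonal. So the pairing is well defined.

Let the closed form $\eta\in\Omega^j(M;V)$ annihilate all closed $\eta'\in\Omega^{n-j}(M;V')$. Compactly supported $\eta'$ show that $\eta=d\xi$. The value $e$ of $\eta$ at infinity then lies in $E$. Taking $\eta'=\hat e'$ gives $\lk(e,e')=0$ for all $e'\in E'$, so $e=0$. Thus $\xi$ is closed for large $t$. By Stokes' theorem its class in $H^{j-1}(Y)$ annihilates $J\cap W^\perp$, and so lies in $J+W$. After subtracting a closed form from $\xi$ we therefore have $\xi\in\Omega^*(M;V)$. Hence $[\eta]=0$. The other variable is symmetric.
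\end{proof}

\subsection{Compatible Families}

The following proposition is Theorem \ref{thm.hodge}(b).

\begin{prop}\label{prop.compat}
Let $\Sigma$ be a smooth stratum. The set of levels for which a splitting exists is invariant under $k\mapsto l+1-k$, and the splittings can be chosen to form a compatible family.
\end{prop}
\begin{proof}
Let $K_0\subset\{1,\dots,l\}$ be the set of such levels between $1$ and $l$, and choose $\Pi_k$ for each $k\in K_0$. As $Y$ is oriented, $\calR$ is Verdier self-dual up to a shift. So every endomorphism has a transpose, which acts on $H^*(Y)$ as the adjoint. If an endomorphism acts on each $R^i\pi_*\Q$ by a scalar $s_i$, its transpose acts there by $s_{l-i}$. Hence $1-\Pi_k^T$ is a splitting of level $l+1-k$, and $K_0$ is invariant.

The endomorphism $h=\sum_{k\in K_0}(\Pi_k-\Pi_k^T)$ is skew-adjoint on $H^*(Y)$. It acts on $R^i\pi_*\Q$ by
\[
s_i=\#\{k\in K_0:k\leq i\}-\#\{k\in K_0:k\leq l-i\}.
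\]
These integers are nondecreasing in $i$, with $s_{l-i}=-s_i$ and $s_{k-1}<s_k$ for $k\in K_0$. An endomorphism of a bounded complex that vanishes on the cohomology sheaves is nilpotent. So $\prod_i(h-s_i)$ is nilpotent.

The projection to the generalized eigenvalues $\geq s_k$ is therefore a rational polynomial in $h$, and for $k\in K_0$ it is a splitting of level $k$. Use these splittings. The new spaces $W_k$ decrease with $k$. By skew-adjointness, $W_k^\perp$ is the sum of the generalized eigenspaces with eigenvalue $>-s_k=s_{l-k}$. This sum is $W_{l+1-k}$.
\end{proof}

\section{Proof of Theorem \ref{thm.adapted}}\label{sec.adapted}

Theorem \ref{thm.adapted} follows from Lemma \ref{lem.dim}, Example \ref{ex.fs} and the next proposition.

\begin{prop}\label{prop.ext}
If $(g,w)$ is adapted to $W$, then
\[
\Psi:\calH^j_{ext}(M,g,w)\to H^j_W\oplus(J\cap W^\perp)^{n-j},\qquad\Psi(h)=\bigl([h],[w*h]|_Y\bigr),
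\]
is an isomorphism.
\end{prop}
\begin{proof}
We write $h'=w*h$ throughout.

\emph{The map is well defined.} Let $h\in\calH^j_{ext}$, and let $a'$ represent a class of $W^\perp$ as in (A1). The form $dt\wedge a'\wedge h$ is integrable over the end, while $\int_Ya'\wedge h_s$ does not depend on $s$. This constant must be zero. Hence $[h]|_Y\in W$. Similarly $[h']|_Y\in W^\perp$.

\emph{An estimate.} Let $h$ be harmonic and $\eta$ closed on $M_{\nu+1}$. Assume that $h-\eta$ is exact and that $h'$ is exact on the slices. Put $a_\nu=\|h\|^2_{M_\nu,w}$, $b_\nu=\|\eta\|^2_{M_\nu,w}$ and $e=a_{\nu+1}-a_\nu$. By (\ref{eq.stokes}) and (A2), for some $s\in[\nu,\nu+1]$,
\begin{align*}
a_\nu\leq\int_{M_s}h\wedge h'&=\int_{M_s}\eta\wedge h'+\lk\bigl((h-\eta)_s,h'_s\bigr)\\
&\leq\sqrt{a_{\nu+1}b_{\nu+1}}+C\bigl(\sqrt e+\sqrt{b_{\nu+1}}\bigr)\sqrt e .
\end{align*}
It follows that $a_\nu\leq\frac{C}{1+C}a_{\nu+1}+\sqrt{a_{\nu+1}b_{\nu+1}}$. So there are $\mu<1$ and $C'$, depending only on $C$, with
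\begin{equation}\label{eq.iter}
a_\nu\leq\mu\,a_{\nu+1}+C'b_{\nu+1}.
\end{equation}

\emph{Injectivity.} If $\Psi(h)=0$, we may take $\eta=0$. Then $a_\nu\leq\mu^ia_{\nu+i}$ for all $i$. Since $h$ is an extended form, $a_\nu=O(e^{\epsilon\nu})$ for every $\epsilon>0$. Thus $h=0$.

\emph{Surjectivity.} Represent $u\in H^j_W$ by a form $\eta$ which for large $t$ equals a representative as in (A1). Then $b_\nu=O(e^{\epsilon\nu})$ for every $\epsilon>0$. By Hodge theory on the compact manifold $M_N$, the class of $\eta$ has a representative $h_N$ of least norm. It is harmonic, and $h_N'$ pulls back to zero on $\partial M_N$. So $h'_N$ is exact on all slices, and (\ref{eq.iter}) applies for $\nu<N$. Starting from $\|h_N\|^2_{M_N,w}\leq b_N$ we get
\[
\|h_N\|^2_{M_\nu,w}\leq C''\sum_{i\geq0}\mu^ib_{\nu+i}\qquad(\nu\leq N).
\]
The right hand side is independent of $N$, and it is $O(e^{\epsilon\nu})$ for every $\epsilon>0$. By elliptic regularity a subsequence of the $h_N$ converges smoothly on compact sets to some $h\in\calH^j_{ext}$. Periods pass to the limit, so $\Psi(h)=(u,0)$.

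Now apply the same argument to $(1/w,W^\perp)$. Every class in $H^{n-j}_{W^\perp}$ then has the form $[w*h]$ with $h\in\calH^j_{ext}(M,g,w)$. Hence the second component of $\Psi$ is onto as well.
\end{proof}

We also need a version for square integrable forms. Let $E,E'$ be finite dimensional graded spaces of exact forms that are perfectly paired by $\lk$. For exact $\alpha$, let $\alpha_E\in E$ be determined by $\lk(\alpha-\alpha_E,E')=0$. Define $\alpha'_{E'}$ in the same way. The \emph{reduced linking pairing} is
\[
\lk_0(\alpha,\alpha')=\lk(\alpha,\alpha')-\lk(\alpha_E,\alpha'_{E'})=\lk(\alpha,\alpha'-\alpha'_{E'}).
\]
It equals $\lk$ when $E=E'=0$.

\begin{prop}\label{prop.l2}
Let $V,V'$ be a boundary datum. Suppose that on the end $g=dt^2+g_t$, $V\subset L^2_w$ and $V'\subset L^2_{1/w}$. Suppose that (A2) holds with $\lk_0$ in place of $\lk$. Then $P$ induces isomorphisms
\[
H^*(M;V)\cong\calH^*_{L^2}(M,g,w),\qquad H^*(M;V')\cong\calH^*_{L^2}(M,g,1/w).
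\]
They carry the pairing of Lemma \ref{lem.pair} to the integral of the wedge product.
\end{prop}
\begin{proof}
For $\xi\in\Omega^*(M;V)$, the forms $d\bigl((1-\chi(t-N))\xi\bigr)$ converge to $d\xi$ in $L^2_w$, because $|dt|=1$. So $P$ is defined on cohomology. It preserves the pairing by (\ref{eq.P}), and hence it is injective by Lemma \ref{lem.pair}.

Let $h\in\calH^j_{L^2}(M,g,w)$ and $h'=w*h$. The first step of the previous proof shows that $\Psi(h)\in H^j_W\oplus(J\cap W^\perp)^{n-j}$. By Lemma \ref{lem.dim} it suffices to prove the following: if $\Psi(h)=0$ and $\int_Mh\wedge\hat e'=0$ for all $e'\in E'$, then $h=0$.

For $s\geq1$, formula (\ref{eq.stokes}) gives
\[
\lk(h_s,e')=\int_{M_s}h\wedge\hat e',\qquad\lk(e,h'_s)=\int_{M_s}\hat e\wedge h'.
\]
So $(h_s)_E\to0$ as $s\to\infty$, and $(h'_s)_{E'}$ stays bounded. Moreover $\lk_0(h_s,h'_s)\to0$ along a sequence $s\to\infty$, since $\|h\|_{B_\nu,w}\to0$. Along this sequence $\|h\|^2_{M_s,w}=\lk(h_s,h'_s)\to0$. Thus $h=0$. The case of $V'$ is symmetric.
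\end{proof}

\section{Construction of the Metrics}\label{sec.constr}

Fix a reference metric $g_Y$ on $Y$, and assume $m\geq2$.

\subsection{Sheets}

A \emph{sheet} of degree $q$, where $1\leq q\leq m$, is a closed oriented $(m-q)$-manifold $Z$ immersed in $Y$, with a framing of its normal bundle. The immersion extends to a local diffeomorphism $F:Z\times D\to Y$, where $D$ is a ball about $0\in\R^q$.

Choose a small radius $\delta$, and a $q$-form $\phi$ of integral one that is compactly supported in $D_\delta$. Pull $\phi$ back to $Z\times D$ and push it forward by $F$. The result is a closed form $\theta$, the \emph{Thom form}. Up to sign it represents the Poincar\'e dual of $Z$. The \emph{tube} of the sheet is $F(Z\times\overline D_{2\delta})$.

A \emph{branch} at $y\in Y$ is a point of $Z\times\overline D_{2\delta}$ lying over $y$. It determines the $q$-dimensional space $N\subset T_y^*Y$ of covectors pulled back from $D$. The value $\theta(y)$ is a sum over the branches of elements of the lines $\Lambda^qN$.

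We call a finite family of sheets $Z_i$, with Thom forms $\theta_i$, \emph{good} if it has the following properties.
\begin{enumerate}
\item[(S1)] At every point, the spaces $N$ of all the branches are linearly independent.
\item[(S2)] If two branches at a point belong to $Z_i$ and $Z_{i'}$ (possibly $i=i'$) and their degrees add up to $m$, then $\int_Y\theta_i\wedge\theta_{i'}\neq0$.
\item[(S3)] The sheets of degree $>m/2$ are connected.
\end{enumerate}
By (S1), the tubes of degree $>m/2$ are embedded, and the tubes of two sheets whose degrees add up to more than $m$ are disjoint.

\begin{lemma}\label{lem.sheets}
Let $m\geq3$. For each component of $Y$ choose a homogeneous basis of its rational cohomology in positive degrees. Then nonzero multiples of the basis elements $u_i$ are represented by a good family of sheets.
\end{lemma}
\begin{proof}
We may assume that $Y$ is connected. We use a classical fact going back to Serre \cite{Se}: on a finite complex, a rational class of degree $q\geq1$ with square zero has a nonzero multiple that is induced by a map to $S^q$. Indeed, the rationalized sphere is $K(\Q,q)$ for odd $q$ and the homotopy fibre of the squaring map for even $q$. It is also a telescope of self-maps of $S^q$ \cite{Su}, and a map from a finite complex factors through a finite stage.

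Let $U\subset Y$ be open and $u\in H^q_c(U;\Q)$. If $u^2=0$, apply this fact to a large compact submanifold of $U$ modulo its boundary, and take a regular preimage. This represents a multiple of $u$ by an embedded sheet in $U$.

In general, the suspension of $u$ in $H_c^{q+1}(U\times\R;\Q)$ has square zero. We obtain a framed submanifold $Z\subset U\times\R$. Its projection $f$ to $U$ satisfies $TZ\oplus\R^{q+1}\cong f^*TU\oplus\R$. Since $m>\dim Z$, one trivial summand can be cancelled. By Hirsch's theorem \cite{Hi}, $f$ is homotopic to an immersion with trivial normal bundle. So a multiple of $u$ is always represented by a sheet in $U$.

If $U$ is connected and $2\leq q\leq m-1$, the components of the sheet can be joined by framed tubes along arcs in $U$. This preserves its class, and it keeps an embedded sheet embedded.

Now construct the $Z_i$ in order of decreasing degree. In degree $m$ take a point. In the other degrees $\geq m/2$ make the sheet connected. After each step, perturb all the sheets slightly so that their union has normal crossings.

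When $u_i$, of degree $q$, is reached, let $\Gamma$ be the union of the earlier sheets $Z_{i'}$ of degree $m-q$ with $\int u_iu_{i'}=0$. If $\Gamma\neq\varnothing$, then $q\leq m/2$, and these sheets are connected of dimension $q$. They are embedded and disjoint, except for finitely many double points when $q=m/2\geq2$. In either case $H^q(\Gamma)=\bigoplus H^q(Z_{i'})$, so $u_i|_\Gamma=0$.

Thus $u_i$ lifts to $H^q_c(U;\Q)$, where $U=Y-\Gamma$. The set $U$ is connected, because $\Gamma$ has codimension at least two. Choose $Z_i$ in $U$. If $2q=m$ and $\int u_i^2=0$, the lift has square zero in $H^m_c(U;\Q)=\Q$, and we choose $Z_i$ embedded.

Then (S3) holds, and (S1) and (S2) hold for the sheets themselves. By compactness they persist for the tubes if $\delta$ is small.
\end{proof}

For the rest of this section fix a good family. The \emph{generators} $\theta_i$ are its Thom forms together with the characteristic functions of the components of $Y$. Let $S$ and $S'$ be the spans of two sets of generators. Assume that their subspaces $E,E'$ of exact forms are perfectly paired by $\lk$, and form $\lk_0$ with these.

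\subsection{Short Blocks}

A \emph{test functional} for $S$ is a functional on $j$-forms, $j\geq1$, of the shape
\[
\ell(\alpha)=\int_Y\varphi\,\alpha(X_1,\dots,X_j)\,\dvol_{g_Y}.
\]
Here $X_1,\dots,X_m$ is a frame on an open set $O$, $\varphi\in C_c^\infty(O)$, and all $j$-forms in $S$ vanish on $(X_1,\dots,X_j)$ throughout $O$. Let $\calN(S)$ be the space of exact $L^2$ forms annihilated by all test functionals for $S$. It contains $E$.

With $G$ the Green operator of $g_Y$, we have $\lk(\alpha,\alpha')=\int d^*G\alpha\wedge\alpha'$, and $d^*G$ is compact on $L^2$. So $\lk$ and $\lk_0$ extend to exact $L^2$ forms, and they are jointly continuous along weakly convergent sequences.

\begin{lemma}\label{lem.null}
The pairing $\lk_0$ vanishes on $\calN(S)\times\calN(S')$.
\end{lemma}
\begin{proof}
Let $\alpha\in\calN(S)$ and $\alpha'\in\calN(S')$ have degrees $j$ and $q=n-j$. By symmetry assume $q\geq j$, so that $q>m/2$. The sheets of degree $q$ are connected, and their tubes are embedded and disjoint.

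The test functionals force $\alpha'$ to vanish outside the supports of the degree $q$ generators of $S'$. On the tube $Z\times D_{2\delta}$ of such a generator, they force $\alpha'=f\,dy_1\wedge\dots\wedge dy_q$. As $\alpha'$ is closed and $Z$ is connected, $f$ depends on $y$ only. So on this tube $\alpha'=b\phi+d\zeta$, where $b\in\R$ and $\zeta$ is an $L^2$ form with compact support in $D_{2\delta}$.

Summing over the tubes gives $\alpha'=e'+d\zeta'$. Here $e'\in S'$ is exact, so $e'\in E'$. The form $\zeta'$ is supported in the tubes and is pulled back from the balls.

We claim that $\alpha\wedge\zeta'=0$. If $j<q$, then $\alpha$ is supported in the tubes of degree $j$, which miss those of degree $q$. If $j=q$, then on each tube $\alpha$ is a multiple of $dy_1\wedge\dots\wedge dy_q$, while $\zeta'$ is pulled back from $D$ and has degree $q-1\geq1$. This proves the claim.

Thus $\lk(\alpha,d\zeta')=\pm\int\alpha\wedge\zeta'=0$ for every $\alpha\in\calN(S)$, in particular for $\alpha\in E$. Hence $\alpha'_{E'}=e'$, and $\lk_0(\alpha,\alpha')=\lk(\alpha,d\zeta')=0$.
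\end{proof}

\begin{lemma}\label{lem.short}
For every $\epsilon>0$ there are $\tau\leq3\epsilon$, a metric $dt^2+g_t$ and a weight $w$ on $[0,\tau]\times Y$, with $(g_t,w)=(g_Y,1)$ near both ends, which have the following properties.
\begin{enumerate}
\item[(i)] $\|\theta\|_w^2\leq C\epsilon$ for the generators $\theta$ of $S$, and $\|\theta'\|^2_{1/w}\leq C\epsilon$ for the generators $\theta'$ of $S'$. The constant $C$ does not depend on $\epsilon$.
\item[(ii)] $\min_s|\lk_0(\omega_s,\omega'_s)|\leq3\|\omega\|_w\|\omega'\|_{1/w}$ for all exact forms $\omega,\omega'$ of complementary degrees.
\end{enumerate}
If $S=S'$, one can take $w=1$.
\end{lemma}
\begin{proof}
\emph{Step 1.} There are finitely many test functionals $\ell_i$ for $S$ and $\ell'_i$ for $S'$ such that all exact forms on $Y$ satisfy
\begin{equation}\label{eq.Q}
|\lk_0(\alpha,\alpha')|^2\leq Q(\alpha)Q'(\alpha'),
\end{equation}
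where
\[
Q(\alpha)=\epsilon\|\alpha\|^2_{g_Y}+\sum\ell_i(\alpha)^2,\qquad Q'(\alpha')=\epsilon\|\alpha'\|^2_{g_Y}+\sum\ell'_i(\alpha')^2.
\]
To see this, choose by separability a sequence of test functionals $\ell_i$ that cuts out $\calN(S)$. Put $Q_N=\epsilon\|\cdot\|^2+N\sum_{i\leq N}\ell_i^2$, and define $Q'_N$ likewise. If (\ref{eq.Q}) failed for every $N$, there would be exact forms with $Q_N(\alpha_N)=Q_N'(\alpha'_N)=1$ and $|\lk_0(\alpha_N,\alpha'_N)|>1$. Weak limits of subsequences would lie in $\calN(S)$ and $\calN(S')$. This contradicts Lemma \ref{lem.null}.

\emph{Step 2.} Let $\ell$ be a test functional for $S$. We find a \emph{layer}, consisting of a metric $\gamma$ on $Y$ and constants $v,\tau_\ell>0$, such that
\begin{equation}\label{eq.layer}
\ell(\alpha)^2\leq\tau_\ell\,v\,\|\alpha\|^2_\gamma\quad\text{for all }\alpha ,
\end{equation}
while $\tau_\ell$, $\tau_\ell v\|\theta\|^2_\gamma$ and $\tau_\ell v^{-1}\|\theta'\|^2_\gamma$ are as small as we wish.

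Let $\xi^1,\dots,\xi^m$ be the coframe dual to $X_1,\dots,X_m$. Choose $\psi\in C_c^\infty(O;[0,1])$ equal to $1$ on the support of $\varphi$. Choose a metric on $Y$ for which the frame is orthonormal near the support of $\psi$. For $\Lambda>1$ put $\lambda=1+(\Lambda-1)\psi$, and change the metric there to
\[
\gamma=\lambda^{-2}\sum_{i\leq j}(\xi^i)^2+\lambda^2\sum_{i>j}(\xi^i)^2 .
\]
For a set of indices $I$, the density $|\xi^I|^2\dvol$ is thereby multiplied by $\lambda^{m-2d(I)}$. Here $d(I)$ is the size of the symmetric difference of $I$ and $\{1,\dots,j\}$. Three estimates follow as $\Lambda\to\infty$:
\begin{itemize}
\item $\ell(\alpha)^2\leq C_0\Lambda^{-m}\|\alpha\|^2_\gamma$ for all $\alpha$, with $C_0$ independent of $\Lambda$;
\item $\|\alpha\|^2_\gamma=O(\Lambda^m)$ for each fixed form $\alpha$;
\item $\|\theta\|^2_\gamma=O(\Lambda^{m-2})$ for $\theta\in S$, since $\theta$ has no component with $d(I)=0$ on $O$.
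\end{itemize}
Take $v=1$ if $S=S'$ and $v=\Lambda$ otherwise, and put $\tau_\ell=C_0\Lambda^{-m}v^{-1}$. Then (\ref{eq.layer}) holds, and the three quantities are $O(\Lambda^{-2})$. Layers for the test functionals of $S'$ are obtained in the same way, with $v$ and $1/v$ interchanged.

\emph{Step 3.} Choose a smooth loop $(\gamma_s,v_s)$, $s\in[0,\tau]$, of metrics and positive constants as follows. It rests at $(g_Y,1)$ for the time $\epsilon$. It then visits the layer of each functional of Step 1 and rests there for the time $\tau_\ell$. Finally it returns to $(g_Y,1)$, and is constant near $s=\tau$. Take the layers thin enough and the transitions fast enough. Then $\tau\leq3\epsilon$, and (i) holds for this loop.

Now run through the loop $N$ times at $N$ times the speed. That is, put $(g_t,w)=(\gamma_{Nt},v_{Nt})$, with the loop extended periodically. The norms in (i) do not depend on $N$. Let $T_0\subset[0,\tau]$ be the union of the first resting intervals, and $T_i$ the union of the intervals spent in the layer of $\ell_i$. These sets are disjoint, have measures $\epsilon$ and $\tau_{\ell_i}$, and are evenly distributed over the $N$ periods.

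Let $\omega=\omega_t+dt\wedge\beta_t$ be closed, so that $\partial_t\omega_t=d_Y\beta_t$. Put $f_i(t)=\ell_i(\omega_t)$. Integration by parts on $Y$ bounds $|f_i'(t)|$ by a constant times $\|\beta_t\|_{g_Y}$. The loop is compact, so $\int|f_i'|^2dt\leq C_1\|\omega\|_w^2$ with $C_1$ independent of $N$ and $\omega$. Thus on each period $f_i$ oscillates by at most $(C_1\tau/N)^{1/2}\|\omega\|_w$. Together with (\ref{eq.layer}) this gives
\[
\frac1\epsilon\int_{T_0}f_i^2\leq\frac{2}{\tau_{\ell_i}}\int_{T_i}f_i^2+\frac{2C_1\tau}{N}\|\omega\|^2_w\leq2\|\omega\|^2_{T_i\times Y,w}+\frac{2C_1\tau}{N}\|\omega\|^2_w .
\]
The mean of $\epsilon\|\omega_t\|^2_{g_Y}$ over $T_0$ is at most $\|\omega\|^2_{T_0\times Y,w}$. So for large $N$, the mean of $Q(\omega_t)$ over $T_0$ is at most $3\|\omega\|^2_w$. Likewise the mean of $Q'(\omega'_t)$ over $T_0$ is at most $3\|\omega'\|^2_{1/w}$. Now (ii) follows from (\ref{eq.Q}) and the Cauchy--Schwarz inequality.
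\end{proof}

\subsection{Long Blocks}

We call positive numbers $R_i,R'_i$, indexed by the generators, \emph{admissible} if $R_iR'_{i'}\geq1$ whenever $\int_Y\theta_i\wedge\theta_{i'}\neq0$.

\begin{lemma}\label{lem.long}
There is a constant $C$ with the following property. For all admissible $R,R'$ there are a smooth metric $\gamma$ and a smooth weight $v$ on $Y$ with
\[
\|\theta_i\|^2_{\gamma,v}\leq CR_i,\qquad\|\theta_i\|^2_{\gamma,1/v}\leq CR'_i\qquad\text{for all }i.
\]
If $R=R'$, one can take $v=1$.
\end{lemma}
\begin{proof}
We first work at one point $y$, with branches $1,\dots,r$. By (S1),
\[
T^*_yY=N_0\oplus N_1\oplus\dots\oplus N_r,
\]
where $N_0$ is the $g_Y$-orthogonal complement of the other summands. Keep $g_Y$ on each summand and declare the summands orthogonal. By (S1) and compactness, this inner product is uniformly equivalent to $g_Y$.

Rescale each nonzero summand so that its contribution to the volume form is multiplied by $s_\beta$. Let $s$ be the product of these factors. The density $|\cdot|^2\dvol$ of a function is then multiplied by $s$. That of an element of the top exterior power of $N_\beta$ is multiplied by $s/s_\beta^2$. We want these factors, times $v$ and times $1/v$, to be at most the corresponding $R_i$ and $R_i'$.

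If $N_0\neq0$, take $s_0$ small and the other $s_\beta$ equal to $1$. If $N_0=0$ and $r\geq3$, take all $s_\beta$ equal and small. In both cases all the factors are as small as we wish, and we put $v=1$.

If $N_0=0$ and $r=2$, the two branches have factors $z=s_2/s_1$ and $1/z$. We can prescribe $z$, and independently make the factor $s$ for functions as small as we wish. If $N_0=0$ and $r=1$, the branch has factor $z=1/s_1$ and functions have factor $1/z$. So in both cases it remains to treat a generator $\theta_i$ with factor $z$ and a generator $\theta_{i'}$ with factor $1/z$. They satisfy $\int\theta_i\wedge\theta_{i'}\neq0$: by (S2) if $r=2$, and by (S3) if $r=1$. Define $v$ and $z$ by
\[
vz=(R_i/R'_{i'})^{1/2},\qquad v/z=(R_{i'}/R'_i)^{1/2}.
\]
Admissibility gives $vz\leq R_i$, $v/z\leq R_{i'}$, $z/v\leq R'_i$ and $1/(vz)\leq R'_{i'}$. If $R=R'$, then $v=1$.

These choices define a Borel metric and a Borel weight that satisfy the required estimates, with a constant independent of $R$ and $R'$. They are bounded above and below. Approximate them almost everywhere by smooth ones, keeping uniform upper and lower bounds. By dominated convergence the estimates persist after doubling $C$.
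\end{proof}

\begin{prop}\label{prop.end}
For each $\nu\geq0$ let admissible numbers $R_{i,\nu},R'_{i,\nu}$ be given. There are a smooth metric $g=dt^2+g_t$ and a smooth weight $w$ on the end that satisfy (A2) for $\lk_0$, and
\[
\|\theta_i\|^2_{B_\nu,w}\leq CR_{i,\nu},\qquad\|\theta_{i'}\|^2_{B_\nu,1/w}\leq CR'_{i',\nu}
\]
for the generators $\theta_i$ of $S$ and $\theta_{i'}$ of $S'$, with $C$ independent of $\nu$. If $S=S'$ and $R=R'$, one can take $w=1$. Every extension of $g$ to $M$ is complete.
\end{prop}
\begin{proof}
Begin $B_\nu$ with the block of Lemma \ref{lem.short}, taking $\epsilon$ smaller than $1/6$ and than all $R_{i,\nu}$ and $R'_{i,\nu}$. This gives (A2). Then pass smoothly to the pair $(\gamma,v)$ of Lemma \ref{lem.long}, stay there, and return to $(g_Y,1)$ just before $t=\nu+1$. If the two transitions are fast enough, they add arbitrarily little to the norms of the $\theta_i$. The metric is complete because $t$ is proper on the end and $|dt|=1$.
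\end{proof}

\section{The Hodge Theorem for $HI$}

\subsection{Proof of Theorem \ref{thm.hodge}}

Part (b) is Proposition \ref{prop.compat}.

\medskip
\emph{Part (a).} Let $K$ be the set of levels of the family. We may add all $k\leq0$ and all $k>l$ to $K$ without losing compatibility. The $W_k$ form a chain of rational graded subspaces, and they split over the components of $Y$. So on each component we can choose a homogeneous rational basis $u_i$ such that every $W_k$ is spanned by basis elements. Put
\[
\kappa_i=\max\{k\in K:u_i\in W_k\},\qquad R_{i,\nu}=R'_{i,\nu}=e^{(l-2\kappa_i)\nu}.
\]
If $\kappa_i+\kappa_{i'}>l$, then $u_{i'}\in W_{l+1-\kappa_i}=W_{\kappa_i}^\perp$, so $\int u_iu_{i'}=0$. Hence these numbers are admissible.

For $n\geq4$, represent multiples of the $u_i$ by the generators $\theta_i$ of a good family, using Lemma \ref{lem.sheets}. For $n=3$ there are two cases. If $l=1$, the components of $Y$ are tori, and points and straight closed curves form a good family. If $l=2$, take points and curves in general position. Condition (S2) may then fail, but it was used only in Lemma \ref{lem.long}, to obtain $R_iR'_{i'}\geq1$. This inequality holds for all pairs of curves, since classes of degree one have $\kappa_i\leq1$.

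Let $S=S'$ be the span of all the $\theta_i$, so that $E=E'=0$. Proposition \ref{prop.end} gives a complete metric $g$ with the weight $1$. Let $k\in K$ and $c=k-\frac{l+1}2=\frac{l-1}2-\olp(l+1)$. Let $V_k$ be the span of the $\theta_i$ with $\kappa_i\geq k$. It maps isomorphically onto $W_k$. For its generators,
\[
\int_{B_\nu}x^{-2c}|\theta_i|^2\dvol_g\leq C\,e^{(2k-l-1)\nu}e^{(l-2\kappa_i)\nu}\leq C\,e^{-\nu},
\]
where $C$ may depend on $k$. The same estimate holds for $V_{l+1-k}$ with the weight $x^{2c}$. The function $x^{-2c}$ varies on $B_\nu$ by a factor of at most $e^{2|c|}$, so (A2) also holds for this weight.

Therefore $(g,x^{-2c})$ is adapted to $W_k$, and Proposition \ref{prop.l2} applies to the boundary datum $V_k,V_{l+1-k}$. That proposition gives
\[
HI^*_\olp(X)\cong H^*(M;V_k)\cong\calH^*_{L^2}(M,g,c)
\]
and the statement on the pairing. By Theorem \ref{thm.adapted}, the larger space $\calH^*_{ext}(M,g,c)$ has the same finite dimension. So the two spaces of harmonic forms are equal. The construction on the end used only $Y$ and the $W_k$.

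\medskip
\emph{Part (c).} For the fibrewise suspension we have $H^*(M)=H^*(Y)$. By (\ref{eq.mv}), the image of $HI^*_\olp$ in $H^*(M)$ is $W_k$, and
\begin{equation}\label{eq.susp}
\dim HI^j_\olp=\dim W_k^j+\dim H^{j-1}(Y)-\dim W_k^{j-1}.
\end{equation}
The hypothesis and (\ref{eq.P}) show that $W_k$ is the space of classes that have a closed representative in $x^cL^2$. Since $x$ is bounded and $c$ increases with $k$, the $W_k$ decrease.

Let $k'=l+1-k$. Let $\omega\in x^cL^2$ and $\omega'\in x^{-c}L^2$ be closed, with degrees adding up to $m$. By completeness there are compactly supported functions $\chi_N$ with $|d\chi_N|\leq1$, equal to $1$ on an exhausting sequence of compact sets. For large $N$,
\[
\int_{\{0\}\times Y}\omega\wedge\omega'=\pm\int_{[0,\infty)\times Y}d\chi_N\wedge\omega\wedge\omega' .
\]
The right hand side tends to zero. Hence $W_{k'}\subset W_k^\perp$.

Put $d_j=\dim H^j(Y)-\dim W_k^j-\dim W_{k'}^{m-j}$. The weighted Hodge star identifies the harmonic $j$-forms of weight $c$ with the harmonic $(n-j)$-forms of weight $-c$. By (\ref{eq.susp}) this says that $d_{j-1}=d_j$. As $d_{-1}=0$, all $d_j$ vanish, and $W_{k'}=W_k^\perp$. \qed

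\subsection{Examples}\label{ssec.ex}

\begin{example}
Let $\xi$ be an oriented vector bundle of odd rank $l\geq3$ over a closed oriented manifold $\Sigma$, and let $Y$ be the sphere bundle of $\xi\oplus\R$. If $\xi$ has a nonzero rational Pontryagin class, this orthogonal bundle is not flat. The south pole section is a fibrewise truncation for all $1\leq k\leq l$, so the intersection spaces of \cite{BC} exist. We have $W_k=U\cdot H^*(\Sigma)$, where $U$ is dual to the north pole section. This space has half the dimension of $H^*(Y)$, and $U^2=0$, so $W_k=W_k^\perp$. Thus Theorem \ref{thm.hodge} applies to these intersection spaces, for every $X$ with link bundle $Y$.
\end{example}

\begin{example}
Let $X$ be the fibrewise suspension of the twistor fibration $\mathbb{CP}^3\to S^4$, which has fibre $S^2$. Let $u$ be the hyperplane class. By the Leray--Hirsch theorem, $\calR\cong\Q\oplus\Q[-2]$. The splitting is unique, because $H^2(S^4)=0$. For the two standard perversities we get $W_1=W_2=\langle u,u^3\rangle$, with weights $c=-\frac12$ and $c=\frac12$. This family is compatible.

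Now let $g$ be any metric for which a K\"ahler form $\sigma$ representing $u$ is bounded on $M=\R\times\mathbb{CP}^3$. This includes every fibred scattering metric $dx^2/x^4+\pi^*g_\Sigma+h/x^2$, whatever the connection and the fibre metric $h$. Suppose that (\ref{eq.bh}) holds for $g$ and $c=\frac12$, compatibly with the maps to $H^*(M)$. Then $u$ has an extended harmonic representative $\omega$, which lies in $x^{-1/2}L^2$.

The closed form $\omega\wedge\sigma$ also lies in $x^{-1/2}L^2$. So $P(\omega\wedge\sigma)$ is a harmonic form of weight $-\frac12$ representing $u^2$. But $u^2\notin W_1$, and so (\ref{eq.bh}) fails for $c=-\frac12$. Thus a metric as in Theorem \ref{thm.hodge} must shrink some directions in $Y$.
\end{example}

\begin{example}
Let $X=S^2$ with two singular points, and let $\olp(2)=0$. Then $c=0$, and $HI^1_\olp(X)\cong\R^2$ by (\ref{eq.susp}). The space of $L^2$ harmonic $1$-forms on a surface is a conformal invariant. It is zero on $\mathbb{C}-\{0\}$, and it is infinite dimensional for every other conformal structure on the annulus. So the bound $n\geq3$ in Theorem \ref{thm.hodge} is sharp.
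\end{example}

\section{Proof of Theorem \ref{thm.depth}}\label{sec.depth}

In higher depth, $\rho:A^*\to H^*(Y)$ need not be injective. We realize its kernel by linked spheres. Consider the exact sequence, with real coefficients,
\begin{equation}\label{eq.local}
\HH^j_\Sigma(X;\calI)\to A^j\stackrel{\rho}{\longrightarrow}H^j(Y)\to\HH^{j+1}_\Sigma(X;\calI).
\end{equation}
For Goresky--MacPherson perversities, the stalks on $\Sigma$ of $\calI$ and of its shifted dual vanish in degrees $\leq0$. So $A^j=0$ for $j\leq0$, and by Verdier duality $\HH^j_\Sigma(X;\calI)=0$ for $j\geq n$. It follows that $\ker\rho$ lies in degrees $1,\dots,m$, and that both $W$ and $W^\perp$ contain $H^m(Y)$.

Since $X$ is normal, $W$ and $W^\perp$ split over the components of $Y$. On each component choose a homogeneous rational basis that contains bases of both spaces. Represent it by a good family, using Lemma \ref{lem.sheets}.

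For each element $a$ of a homogeneous basis of $\ker\rho$, choose a small ball in $Y$. Take these balls disjoint from one another and from the sheets. If $a$ has degree $j$, place in its ball a Hopf link of standardly framed spheres $Z_a=S^{m-j}$ and $Z'_a=S^{j-1}$. These are sheets of degrees $j$ and $n-j$. If one of them is $S^0$, keep only the point that is enclosed by the other sphere. For small $\delta$ the enlarged family is good.

Let $S$ be spanned by the original generators and the Thom forms of the $Z_a$. Let $S'$ be spanned by the original generators and the Thom forms of the $Z'_a$. The space $E$ of exact forms in $S$ has a basis $e_a$. Here $e_a$ is the Thom form of $Z_a$, except that if $Z_a$ is a point we subtract the Thom form of the original point sheet of that component. Define $e'_a\in E'$ in the same way. The Thom form of a sphere of positive dimension has a primitive supported in its ball. It follows that $\lk(e_a,e'_b)=\pm\delta_{ab}$. So $E$ and $E'$ are perfectly paired, and $E\cong\ker\rho$.

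Let $V$ be spanned by the original generators with class in $W$ and the Thom forms of the $Z_a$. Define $V'$ with $W^\perp$ and the $Z'_a$. Both contain the Thom forms of the original point sheets. So $V,V'$ is a boundary datum with exact parts $E,E'$.

Put $R_{i,\nu}=2^{-\nu}$ for the generators of $V$, and $R_{i,\nu}=2^\nu$ for all other generators. Define $R'_{i,\nu}$ in the same way from $V'$. These numbers are admissible, because $W$ and $W^\perp$ are orthogonal. Proposition \ref{prop.end} gives a complete metric $g$ and a weight $w$ that satisfy the hypotheses of Proposition \ref{prop.l2}. Therefore
\[
HI^*_\olp(X)\cong H^*(M;V)\cong\calH^*_{L^2}(M,g,w).
\]

Now assume the three conditions in the theorem. Let $V_0$ be a graded space of closed forms that maps isomorphically onto $W=W^\perp$. By Lemma \ref{lem.pair}, $H^*(M;V_0)$ carries a perfect graded symmetric pairing. By Lemma \ref{lem.dim},
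\[
\dim(\ker\rho)^j=\dim HI^j_\olp(X)-\dim H^j(M;V_0).
\]
So these dimensions are symmetric under $j\mapsto n-j$, and the middle one is even if $n/2$ is odd.

This time put both spheres of each Hopf link into $S=S'$ and into $V=V'$. Each link then accounts for one dimension in degree $j$ and one in degree $n-j$. At most one dimension remains, and it lies in an even degree $q=n/2$. For it, use a single sphere $S^{q-1}$ in a further ball, with the standard framing twisted by the clutching map of $TS^q$. Its Thom form $\theta$ has $\lk(\theta,\theta)=\pm2$, since this is the linking number of the sphere with its push-off. Thus $\lk$ is perfect on $E=E'$, and $E\cong\ker\rho$. As $R=R'$, Proposition \ref{prop.end} gives $w=1$.

Finally, suppose that $\calI$ is self-dual. The dimensions of $HI^*_\olp(X)$ are symmetric by Verdier duality. The transpose of the last map in (\ref{eq.local}) is the map $\rho$ of the dual complex, so the boundary subspace of the dual complex is $W^\perp$. A self-duality acts on each component of $M$ by a nonzero scalar. As $W$ splits over the components of $Y$, we get $W=W^\perp$. \qed

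\end{document}
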